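# Covering dimension and de Groot dimension of metric spaces: the optimal factor is two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metric space has de Groot dimension at most $n$ if, among any $n+2$ points of a closed ball, some two are within the radius of each other. De Groot (1957) proved that a totally bounded space of this kind has covering dimension at most $n$, and asked whether total boundedness can be dropped. Let $D(n)$ be the largest covering dimension of a metric space of de Groot dimension at most $n$. We prove that
$$2n+3-\lceil 2\sqrt{n+3}\,\rceil\le D(n)\le 2n-2\qquad(n\ge2).$$
Thus the answer is positive for $n=2$, and this is the last such value. Moreover $D(3)=4$ and $D(n)/n\to2$, so the factor two supplied by Katětov's inequality is optimal. The proofs involve a counting of neighbours resembling that used in the study of the $k$-NN classifier in metric spaces.

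**Résumé.** Soit $D(n)$ la plus grande dimension de recouvrement d'un espace métrique de dimension de de Groot au plus $n$. Nous montrons que $D(2)=2$, $D(3)=4$ et $D(n)=2n-O(\sqrt n)$. La question posée par de Groot en 1957 admet une réponse positive exactement lorsque $n\le2$.

## Introduction

A metrizable space has covering dimension zero exactly when its topology comes from an ultrametric. There are two classical extensions of the ultrametric inequality to higher dimensions. Each requires that for any points $x,y_1,\dots,y_{n+2}$, some two of the $y_i$ be close to each other. Nagata's version is
$$d(y_i,y_j)\le\max\{d(x,y_i),d(x,y_j)\},$$
and by the theorem of Nagata [9] and Ostrand [11], a metrizable space admits such a metric if and only if its dimension is at most $n$. De Groot's version [6] is weaker:
$$d(y_i,y_j)\le\max_l d(x,y_l).\tag{1}$$
He showed that a separable metrizable space has dimension at most $n$ if and only if it admits a *totally bounded* metric satisfying (1), and asked whether total boundedness can be omitted. The question is recorded as open by Banakh, Repovš and Zarichnyi [2], who study the case $n=1$; see also [5].

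Both conditions have since appeared in other subjects. Nagata's governs the almost everywhere differentiation of measures, and de Groot's gives differentiation in measure [1, 13]. Collins, Kumari and Pestov [3] showed that Nagata's condition is the geometry behind Stone's proof [15] of the consistency of the $k$ nearest neighbour classifier. De Groot's condition, which is examined in [8], does not suffice for that purpose [12].

The best bound on the dimension that we know of in the literature comes from Katětov [7]. Condition (1) yields open covers of multiplicity $n+1$ and arbitrarily small mesh, and every metric space with such covers has dimension at most $2n$. Examples of Sitnikov [14] and of Nagami and Roberts [10] show that this factor two is needed in Katětov's inequality. However, they are totally bounded, so de Groot's theorem excludes them as examples for (1).

In this article we answer de Groot's question for every $n$, and determine the asymptotic size of the largest possible dimension, $D(n)$. We show that $D(1)=1$ and
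$$2n+3-\lceil 2\sqrt{n+3}\,\rceil\le D(n)\le 2n-2\qquad(n\ge2).$$
The two sides agree for $n=2$ and $n=3$, and their ratio tends to one. The upper bound holds for all metric spaces. The lower bound is witnessed by complete separable ones.

Our proofs bear some resemblance to the argument of [3]. There, neighbours are counted by means of families of balls none of which contains the centre of another. The count is spoiled by ties, which cannot be perturbed away, and so a small exceptional set has to be tolerated. For the upper bound, we apply a similar count to a net together with two further centres, placed so as to be far from the net and from each other. For the lower bound, we use the cover produced by a $k$ nearest neighbour rule, with smooth weights in place of distances. Its ties are confined to small compact sets, which we then delete.

Three further ingredients are classical. Joining covers of different scales is Katětov's idea. Estimating the dimension of what remains after the deletion is Sitnikov's. Recovering a metric from a dense chain of neighbourhoods of the diagonal is the usual Urysohn–Kakutani procedure.

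## 1. Setting

We write $\dim$ for the covering dimension, $B(x,r)$ for an open ball, and $B(A,r)$ for the open $r$-neighbourhood of a set. The distance to the empty set is $+\infty$. A set is *$r$-separated* if its distinct points are at a distance $\ge r$.

Families of sets are indexed. The *list* of a point is the set of indices of the members containing it. A family has *multiplicity* $\le k$ if every list has at most $k$ elements. A closed set $S$ *separates* $P$ from $Q$ if its complement is the union of two disjoint open sets containing $P$ and $Q$ respectively.

**Definition 1.1.** A metric space has *de Groot dimension $\le n$* if for all points $x,y_1,\dots,y_{n+2}$ there are $i\ne j$ satisfying (1). We denote by $D(n)$ the supremum of $\dim X$ over all such spaces.

This is the property $\mathsf{GP}_n$ of [2]. It passes to subspaces and to completions. For $n=0$ it is the ultrametric inequality, so $D(0)=0$. The following count is immediate from the definition.

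**Lemma 1.2.** *In a space of de Groot dimension $\le n$, an $r$-separated subset of an open ball of radius $r$ has at most $n+1$ points.*

We will use Sard's theorem and the following standard facts; see [4, Ch. 5 and 6] and [5, Ch. 1 and 4].

**Theorem 1.3.**

*(a) Every open cover $(U_i)$ of a metric space has a* closed shrinking, *that is, a locally finite open cover $(U_i^-)$ with $\overline{U_i^-}\subseteq U_i$.*

*(b) In metrizable spaces, $\dim$ does not increase on passing to a subspace. One has $\dim X\le m$ if and only if every open cover has an open refinement of multiplicity $\le m+1$. If $X$ has a $\sigma$-locally finite base whose members have boundaries of dimension $\le m-1$, then $\dim X\le m$.*

*(c) A subset of the sphere $\mathbb S^m$ with empty interior has dimension $\le m-1$.*

*(d) (Mazurkiewicz) If $X\subseteq\mathbb R^m$ and $\dim X\le m-2$, then any two points of $\mathbb R^m\setminus X$ lie in a continuum disjoint from $X$.*

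*(e) (Sierpiński) A continuum is not a union of countably many pairwise disjoint closed sets at least two of which are non-empty.*

**Proposition 1.4.** *If any two subsets of a metric space $X$ at a positive distance are separated by a closed set of dimension $\le m-1$, then $\dim X\le m$.*

*Proof.* Take a $\sigma$-discrete base. For each member $V$ and each $i\ge1$, separate $\{x: d(x,X\setminus V)\ge1/i\}$ from $X\setminus V$. This gives an open set between the former set and $V$, with boundary of dimension $\le m-1$. These open sets form a $\sigma$-discrete base, and Theorem 1.3(b) applies. ∎

## 2. Example of Sitnikov

Here is the topological mechanism of the example in [14].

**Proposition 2.1.** *Let $m\ge2$, and let $R_0,R_1,\dots$ be pairwise disjoint non-empty compact subsets of $\mathbb S^m$ with dense union. Then $X=\mathbb S^m\setminus\bigcup_lR_l$ has dimension $m-1$.*

*Proof.* We have $\dim X\le m-1$ by Theorem 1.3(c). Suppose $\dim X\le m-2$, and identify the sphere minus a point of $R_2$ with $\mathbb R^m$. By Theorem 1.3(d), some continuum contained in $\bigcup_lR_l$ meets both $R_0$ and $R_1$. This contradicts Theorem 1.3(e). ∎

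Sitnikov's example is essentially the case where $m=3$ and the $R_l$ are disjoint graphs dual to finer and finer triangulations. The complement of each graph has a fine open cover of multiplicity $2$, yet $\dim X=2$. We will keep this mechanism, but the deleted sets will be different, and the metric will not be totally bounded near them.

## 3. Separators and witnesses

In this section $X$ is a metric space of de Groot dimension $\le n$, where $n\ge1$.

**Definition 3.1.** A *witnessed net of scale $r$* for $S\subseteq X$ is an $r$-separated set $N\subseteq X$ such that
$$S\subseteq B(N,r)\cap B(Y,r),\qquad\text{where }Y=X\setminus B(N,r).$$
The points of $Y$ are the *witnesses*.

The sets $U_p=B(p,r)\cap S$, $p\in N$, form an open cover of $S$. Let $L(x)$ be the list of $x\in S$ in this cover. The ball $B(x,r)$ contains $L(x)$ and a witness, and together they form an $r$-separated set. Hence $1\le|L(x)|\le n$ by Lemma 1.2. We call $x$ *full* if $|L(x)|=n$.

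**Lemma 3.2.** *Any two subsets of $X$ at a positive distance are separated by a closed set $S$ having witnessed nets of arbitrarily small scale.*

*Proof.* Call the sets $P_0,Q_0$. Choose $r_0>0$ with $d(P_0,Q_0)\ge4r_0$, and put $r_i=4^{-i}r_0$. Given $P_i,Q_i$ at a distance $\ge4r_i$, let $N_i$ be a maximal $r_i$-separated subset of $B(P_i,2r_i)$. Then
$$B(P_i,2r_i)\subseteq B(N_i,r_i)\subseteq B(P_i,3r_i).$$
Put
$$Q_{i+1}=X\setminus B(N_i,r_i),\qquad P_{i+1}=X\setminus B(Q_{i+1},r_i).$$
These sets are at a distance $\ge r_i=4r_{i+1}$, and contain $B(Q_i,r_i)$ and $B(P_i,r_i)$ respectively. So $\bigcup P_i$ and $\bigcup Q_i$ are open and disjoint. Let $S$ be the complement of their union. As $S$ misses $P_{i+1}\cup Q_{i+1}$, the net $N_i$ is witnessed for $S$. ∎

We next find, inside $S$, a wall on which the full points are under control. Until the end of Lemma 3.4, fix a witnessed net of scale $r$ for $S$, and sets $P,Q\subseteq S$ with $d(P,Q)\ge4r$. Topological notions are relative to $S$.

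**Lemma 3.3.** *There are subsets $P'\supseteq P$ and $Q'\supseteq Q$ of $S$ with $d(P',Q')\ge r/2$, and an open set $O\subseteq S$, such that every $T\subseteq S\setminus(P'\cup Q')$ of diameter $<r/2$ has the following properties.*

1. *No point of $T\cap O$ is full.*
2. *If $T\not\subseteq O$, there is a full point $x_T$ such that $T\subseteq B(x_T,r)$ and $L(y)\cap L(x_T)\ne\emptyset$ for every $y\in T\setminus O$.*

*Proof.* Let $Y_0=Y\cap B(P,2r)$ and $O=S\cap B(Y_0,r)$. Every point of $S$ has a witness at a distance $<r$, so
$$S\cap B(P,r)\subseteq O\subseteq B(P,3r).$$
Let $F$ be the set of full points of $O$, and put
$$P'=P\cup F,\qquad Q'=S\setminus\bigl(O\cup B(P',r/2)\bigr).$$
Then $Q\subseteq Q'$ and $d(P',Q')\ge r/2$. Property 1 holds because $T$ misses $F$.

Let $z\in T\setminus O$. Since $z\notin Q'$ and $d(z,P)\ge r$, there is $x_T\in F$ with $d(z,x_T)<r/2$. Thus $T\subseteq B(x_T,r)$. Choose $y_0\in Y_0$ with $d(x_T,y_0)<r$. If $y\in T\setminus O$, then $d(y,y_0)\ge r$. If moreover $L(y)$ missed $L(x_T)$, then $L(x_T)\cup\{y_0,y\}$ would be an $r$-separated set of $n+2$ points in $B(x_T,r)$. This contradicts Lemma 1.2. ∎

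Two covers of multiplicity $n$ have joint multiplicity at most $2n$. When we pass from one to the other across the wall, two units can be saved. The first saving uses Lemma 3.3, and the second is the one behind Katětov's inequality.

**Lemma 3.4.** *Let $n\ge2$, and let $(W_j)$ be an open cover of $S$ of multiplicity $\le n$ by sets of diameter $<r/10$. Then $S$ has an open cover of multiplicity $\le2n-2$, consisting of sets $U_p^*$ and $W_j^*$ with*
$$U_p^*\subseteq B(p,2r)\setminus Q,\qquad U_p^*\cap P\subseteq U_p,\qquad W_j^*\subseteq W_j\setminus P.$$

*Proof.* With $P',Q',O$ as in Lemma 3.3, define closed subsets of $S$:
$$A_0=\{d(\cdot,P')\le r/8\},\qquad A_1=\{d(\cdot,Q')\le r/8\},\qquad Z=\{d(\cdot,P'\cup Q')\ge r/8\}.$$
They cover $S$, and $d(A_0,A_1)\ge r/4$.

*First saving.* Let $(W_j^-)$ be a closed shrinking of $(W_j)$. Let $C$ be the closed set of points of $Z$ lying in $n$ of the sets $\overline{W_j^-}$. Consider the intersections $T$ of $n$ members of $(W_j)$ with distinct indices, keeping only those which meet $Z$. They are open, pairwise disjoint, and cover $C$. Each misses $P'\cup Q'$, so Lemma 3.3 applies to it. Choose an open set $R\supseteq C$ whose closure lies in their union.

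If $T\subseteq O$, it contains no full points, and we change nothing on it. For every other $T$, put $\sigma_T=L(x_T)$, choose distinct $p_T,p'_T\in\sigma_T$, and do the following.

- (i) For each $p\notin\sigma_T$, remove $(\overline R\cap T)\setminus O$ from $U_p$.
- (ii) Add $U_{p_T}\cap R\cap T$ to $U_{p'_T}$, and then remove $C\cap T$ from $U_{p_T}$.

The sets $T$ partition $\overline R$ into relatively open and closed pieces. Hence the union of the sets removed from a given member is closed, and the resulting sets $U'_p$ are open.

By Lemma 3.3, after (i) the list of each point of $\overline R\cap T$ is non-empty, and either equals $\sigma_T$ or has fewer than $n$ elements. Therefore, after (ii), all lists are non-empty and have at most $n$ elements, and those of the points of $C$ have at most $n-1$. Also $U'_p\subseteq B(p,2r)$, because $T\subseteq B(x_T,r)$, and $U'_p\cap P=U_p\cap P$. Consequently, each point of $Z$ lies in at most $2n-1$ members of the combined family $(U'_p),(W_j^-)$.

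*Second saving.* Take closed shrinkings $(U''_p)$ of $(U'_p)$ and $(W''_j)$ of $(W^-_j)$. Let $C'$ be the closed set of points of $Z$ lying in the closures of $2n-1$ of these sets. The list of a point of $C'$ in the combined family $(U'_p),(W_j^-)$ has exactly $2n-1$ elements, so it is locally constant on $C'$. This partitions $C'$ into relatively open and closed pieces. Each lies in some $W_j$, and so has diameter $<r/10$.

Let $B_0$ be the union of $A_0$ and the pieces meeting it. Let $B_1$ be the union of $A_1$ and the remaining pieces. These are disjoint closed sets, so
$$U_p^*=U''_p\setminus B_1,\qquad W_j^*=W''_j\setminus B_0$$
form an open cover with the required inclusions. A point of $B_0\cup B_1$ lies in at most $n\le2n-2$ of its members. Any other point belongs to $Z\setminus C'$, and lies in at most $2n-2$. ∎

**Theorem 3.5.** *We have $D(1)\le1$, and $D(n)\le2n-2$ for $n\ge2$.*

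*Proof.* By Proposition 1.4 and Lemma 3.2, it is enough to estimate the dimension of a set $S$ having witnessed nets of arbitrarily small scale.

If $n=1$, these nets give partitions of $S$ into arbitrarily small open sets. Such partitions provide a $\sigma$-discrete base with empty boundaries, so $\dim S\le0$.

Let $n\ge2$. We show that $\dim S\le2n-3$. Given an open cover of $S$, let $\rho(x)$ be the supremum of those $t\le1/4$ for which $B(x,t)\cap S$ lies in a member of the cover. This function is positive and $1$-Lipschitz. For $j\ge1$ put
$$P_j=\{\rho\ge4^{-j}\},\qquad Q_j=\{\rho\le4^{-j}/2\},\qquad I_j=\{4^{-j-1}<\rho<2\cdot4^{-j}\}.$$
The open sets $I_j$ cover $S$, only consecutive ones can meet, and $I_j\cap I_{j+1}\subseteq Q_j\cap P_{j+1}$.

Choose witnessed nets $N_j$ of scales $r_j<4^{-j-2}$, with $r_{j+1}<r_j/20$. Let $(U_p^j)_{p\in N_j}$ be the corresponding covers. Apply Lemma 3.4 to $N_j,P_j,Q_j$, with $(U^{j+1}_p)$ as the finer cover, and restrict the result to $I_j$. Each of the restricted sets carries an index $(j,p)$ or $(j+1,p)$. Doing this for all $j$, unite the sets which carry the same index.

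We obtain an open cover of $S$. On $I_j\cap I_{j+1}$ only indices $(j+1,p)$ occur, and the corresponding member is contained there in $U_p^{j+1}$. So the multiplicity is at most $n$ on the overlaps, and at most $2n-2$ elsewhere.

The member with index $(j,p)$ has diameter $\le4r_j$, and on it $\rho>4^{-j-1}>4r_j$. Thus the new cover refines the given one. ∎

## 4. Ties

We turn to the lower bound. Fix $n\ge1$ and put
$$k=n+1,\qquad \tau=\lceil2\sqrt{k+2}\,\rceil,\qquad a=\lceil\tau/2\rceil,\qquad b=\lfloor\tau/2\rfloor-2,$$
$$\ell=k-b,\qquad m=k+\ell-a.$$
Since $4\le\tau\le k+2$ and $\lfloor\tau^2/4\rfloor\ge k+2$, we have
$$1\le a\le\ell\le k\le m,\qquad a(b+2)\ge k+2,\qquad m-1=2n+3-\tau.\tag{2}$$

Let $M=\mathbb S^m$, with the Euclidean distance $|x-y|$. Until Section 5.2, metric notions refer to this distance. A compact subset of $M$ is *thin* if its $k$-dimensional Hausdorff measure is zero. Thin sets are nowhere dense, and finite unions of thin sets are thin.

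**Definition 4.1.** A *system* consists of two finite families of open subsets of $M$, the *main* and the *auxiliary* members, which together cover $M$. The main family must have multiplicity $\le k$, and $L(x)$ now denotes the list of $x$ in that family. The *graph* $G$ of the system is the union of the squares $W\times W$ of all its members.

The system is *regular on* $E\subseteq M$ if every $x\in E$ satisfies the following.

- The list $L(x)$ is non-empty.
- If each of $y_1,\dots,y_j\in E$ shares an auxiliary member with $x$, and the lists $L(x),L(y_1),\dots,L(y_j)$ are pairwise disjoint, then
$$|L(x)|+j\le k.\tag{3}$$

A *web* is a system together with a thin set $H$, its *hole*, such that the system is regular on $M\setminus H$.

The graph is an open symmetric neighbourhood of the diagonal. So it contains all sufficiently close pairs, including those near the hole. Regularity passes to subsets, so the hole may be enlarged by any thin set.

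**Lemma 4.2.** *In a web, if $x,y_1,\dots,y_{k+1}\notin H$ and $(x,y_i)\in G$ for all $i$, then $(y_i,y_j)\in G$ for some $i\ne j$.*

*Proof.* Otherwise the lists $L(y_i)$ are pairwise disjoint, so at most $|L(x)|$ of them meet $L(x)$. Each of the other points $y_i$ shares an auxiliary member with $x$. By (3), there are at most $k-|L(x)|$ of those. ∎

**Lemma 4.3.** *Let a system with graph $G$ be regular on a compact set $E$. Let $K\subseteq G$ be compact and contain the diagonal. Then there is a system, regular on $E$, whose graph $G^-$ satisfies $K\subseteq G^-$ and $\overline{G^-}\subseteq G$.*

*Proof.* Write $W_\varepsilon=\{x:\operatorname{dist}(x,M\setminus W)>\varepsilon\}$. Choose $\varepsilon$ so that the squares $W_\varepsilon\times W_\varepsilon$ cover $K$, and the sets $V_\varepsilon$, with $V$ main, cover $E$. Replace each auxiliary $A$ by $A_\varepsilon$ and each main $V$ by $V_\delta$, where $\delta\le\varepsilon$. It remains to check (3) for some $\delta$.

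Suppose it fails along a sequence $\delta\to0$, at points $x^\delta,y_1^\delta,\dots,y_j^\delta$. Passing to a subsequence, assume that the following do not depend on $\delta$: the number $j$, the new lists $\sigma,\sigma_1,\dots,\sigma_j$ of these points, and the auxiliary members $A^i$ with $x^\delta,y_i^\delta\in A^i_\varepsilon$. Assume also that $y_i^\delta\to y_i$.

Then $y_i\in A^i\cap E$, and the original lists satisfy $L(y_i)\subseteq\sigma_i$. Let $x$ be any one of the points $x^\delta$, so that $L(x)\supseteq\sigma$. At most $|L(x)|-|\sigma|$ of the lists $L(y_i)$ meet $L(x)$. Discarding these points $y_i$ and applying (3) to the rest gives $|\sigma|+j\le k$, a contradiction. ∎

The next lemma is the heart of the construction. Each point chooses its $k$ heaviest labels, or only $\ell$ of them near a tie for the first $k+1$ places. We delete the points there which are left with fewer than $a$ labels. A tie involves at most $m+1$ labels, so it can supply only a few pairwise disjoint lists of size $a$. Balancing $a$ against the number of these lists produces the square root.

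**Lemma 4.4.** *Let $Z\subseteq O\subseteq M$, with $Z$ compact and $O$ open. Let $H$ and $F$ be thin, with $H\cap O=\emptyset$, and let $\eta>0$. Suppose a system with graph $G$ is regular on $M\setminus(H\cup Z)$. Then there is a web with graph $G'$ and hole $H\cup Q$, where $Q\subseteq O\setminus F$ is thin, such that:*

1. *each new member either lies in $W\setminus Z$ for some old member $W$, or lies in $O$ and has diameter $<\eta$;*
2. *$G'$ and $G$ coincide on $(M\setminus O)^2$.*

*Proof.* Cover $Z$ by finitely many open balls of diameter $<\eta$ with closures in $O$. Let $B$ be their union, and put $C=\overline B$. Let $(U_v)$ consist of these balls and of the sets $V\setminus Z$, with $V$ main. This family covers $O$, and has multiplicity $\le k$ outside $B$.

*The weights.* Choose smooth functions $g_v\ge0$ with $\{g_v>0\}=U_v$, and put $f_v=c_vg_v$, with constants $c_v>0$. For a set $T$ of at least two indices, let $\mathrm{Tie}(T)$ be the set where the $f_v$, $v\in T$, are equal and positive. Fix $v_0\in T$. Then $\mathrm{Tie}(T)$ is the preimage of the point $(\log c_{v_0}-\log c_v)_v$ under the smooth map
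$$\Phi_T=(\log g_v-\log g_{v_0})_{v\in T\setminus\{v_0\}}:\ \bigcap_{v\in T}U_v\to\mathbb R^{|T|-1}.$$
The critical values of $\Phi_T$ form a null set, by Sard's theorem. If $|T|=k+1$, the image of $F$ is null as well, since $\Phi_T$ is locally Lipschitz and $F$ is thin. We can therefore fix the constants so that:

- $\mathrm{Tie}(T)$ is a submanifold of dimension $m+1-|T|$ or is empty, and it is empty when $|T|>m+1$;
- $\mathrm{Tie}(T)$ misses $F$ when $|T|=k+1$.

Let $f_{(1)}\ge f_{(2)}\ge\dots$ be the values $f_v$ in decreasing order, followed by zeros. These functions are continuous, $f_{(1)}>0$ on $O$, and $f_{(k+1)}=0$ outside $B$. Hence
$$\Gamma=\{x\in C:f_{(1)}(x)=f_{(k+1)}(x)\}$$
is a compact subset of $B\setminus F$. Choose a compact neighbourhood $P\subseteq B\setminus F$ of $\Gamma$ on which $f_{(k+1)}>0$. Choose a continuous function $\chi:M\to[0,1]$, equal to $1$ near $\Gamma$ and supported in the interior of $P$.

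*The main members and the hole.* Put
$$\theta=(1-\chi)f_{(k+1)}+\chi f_{(\ell+1)},\qquad U'_v=\{f_v>\theta\},$$
$$Q=\{x\in P:f_{(a)}(x)=f_{(\ell+1)}(x)\}.$$
The sets $U'_v\subseteq U_v$ are the new main members, and from now on $L$ refers to them. They have multiplicity $\le k$, and $U'_v\setminus C=U_v\setminus C$. We have $|L(x)|\le\ell$ where $\chi(x)=1$, and $|L(x)|\ge a$ on $P\setminus Q$.

The compact set $Q$ is covered by the sets $\mathrm{Tie}(T)$ with $|T|=\ell+2-a$. These have dimension $m-\ell+a-1=k-1$, so $Q$ is thin.

*The auxiliary members.* The points of $C$ with empty list form the compact set
$$\Sigma=\{\chi=1\}\cap\{f_{(1)}=f_{(\ell+1)}\}\subseteq Q.$$
For $z\in\Sigma$, let $T(z)=\{v:f_v(z)=f_{(1)}(z)\}$. Then $\ell+1\le|T(z)|\le m+1$, and $|T(z)|\le k$ if $z\notin\Gamma$.

Call a set of indices a *top segment at $x$* if all its weights at $x$ are strictly larger than all the other weights. Top segments at a given point are linearly ordered by inclusion, and $L(x)$ is one of them. Choose an open neighbourhood $N_z\subseteq P$ of $z$, of diameter $<\eta$, at every point of which $T(z)$ is a top segment. If $z\in\Gamma$, require also that $\chi=1$ on $N_z$.

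The new auxiliary members are finitely many of the $N_z$, covering $\Sigma$, and the sets $A\setminus C$, where $A$ is an old auxiliary member. The new members cover $M$, and properties 1 and 2 hold.

*Regularity.* Let $x\notin H\cup Q$. If $x\notin C$, then all the points occurring in Definition 4.1 lie outside $C$, where nothing has changed.

Let $x\in C$. Its list is non-empty, because $\Sigma\subseteq Q$. Consider points $y_1,\dots,y_j$ as in Definition 4.1, with $j\ge1$, and let $x,y_i\in N_{z_i}$. The sets $T(z_i)$ are top segments at $x$, so one of them, $T=T(z)$, contains the others.

Both $L(y_i)$ and $T(z_i)$ are top segments at $y_i$ with at least $a$ elements. So $L(y_i)$ has at least $a$ elements in $T$. In particular $L(x)$ does not contain $T$, and hence is contained in it. By disjointness,
$$|L(x)|+ja\le|T|.$$
If $z\notin\Gamma$, then $|T|\le k$, and (3) follows. If $z\in\Gamma$, then $|L(x)|\le\ell$, and by (2),
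$$|L(x)|+j\le\ell+\frac{m+1-\ell}{a}=\ell+\frac{k+1-a}{a}<\ell+b+1=k+1.$$
This proves (3). ∎

Take $Z=O=M$ and $H=\emptyset$, and start from the system whose only member is the auxiliary set $M$. We obtain the following.

**Corollary 4.5.** *For every thin set $F$ and every $\eta>0$, there is a web whose members have diameter $<\eta$ and whose hole misses $F$.*

## 5. From ties to a metric

### 5.1. Inserting a web into a chain

To define a continuous metric we need a densely ordered chain of graphs. A new web can be inserted below a given one, at the price of changing the lower webs near one hole. As usual, $G\circ G'$ is the set of pairs $(x,z)$ with $(x,y)\in G$ and $(y,z)\in G'$ for some $y$.

**Lemma 5.1.** *Let $w_0,\dots,w_p$, $p\ge0$, be webs with graphs $G_i$ satisfying $\overline{G_{i+1}}\subseteq G_i$. Suppose their holes $H_i$ are pairwise disjoint and lie in a thin set $F$. Let $U$ be an open neighbourhood of $H_0$. Then there are webs $w_*,w'_1,\dots,w'_p$ with the following properties, where $G'_0=G_0$.*

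1. *Each graph in the sequence $G_0,G_*,G'_1,\dots,G'_p$ contains the closure of the next.*
2. *The new holes are $Q_0$ for $w_*$ and $H_i\cup Q_i$ for $w'_i$, where $Q_0,\dots,Q_p$ are pairwise disjoint thin subsets of $U\setminus F$.*
3. *$G'_i\subseteq G_i$, and these graphs coincide on $(M\setminus U)^2$.*
4. *If $h<\min\{i,j\}$ and $G_i\circ G_j\subseteq G_h$, then $G'_i\circ G'_j\subseteq G'_h$.*

*Proof.* Choose $\delta>0$ so that $B(H_0,(2p+2)\delta)$ lies in $U$ and misses $H_1,\dots,H_p$. Put
$$Z_i=\{\operatorname{dist}(\cdot,H_0)\le(2i+1)\delta\},\qquad O_i=B(H_0,(2i+2)\delta).$$
In each application of Lemma 4.4 below, the set to be avoided is $F$ together with all the $Q_i$ already constructed. This ensures property 2.

Apply Lemma 4.3 to $w_0$, with $E=M\setminus B(H_0,\delta)$ and $K=\overline{G_1}$, or with $K$ the diagonal if $p=0$. To the resulting system, whose graph is $G^-$, apply Lemma 4.4 with $Z_0$, $O_0$ and $H=\emptyset$. Take $\eta$ so small that $G_0$ contains all pairs at a distance $\le\eta$. This gives $w_*$. We have $\overline{G_*}\subseteq G_0$, and $G_*$ coincides with $G^-$ on $(M\setminus O_0)^2$.

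For $i=1,\dots,p$ in turn, choose $\eta_i<\delta$ so that all pairs at a distance $\le2\eta_i$ belong to each of $G_i,G_0,G_*,G'_1,\dots,G'_{i-1}$. Obtain $w'_i$ from $w_i$ by Lemma 4.4, using $Z_i,O_i,H_i,\eta_i$. Property 3 follows, and moreover
$$(x,y)\in G'_i,\quad x\in Z_i\quad\Longrightarrow\quad|x-y|<\eta_i.\tag{4}$$

To check property 1, let $(x,y)\in\overline{G'_i}$. If $x$ or $y$ lies in $O_{i-1}\subseteq\operatorname{int}Z_i$, then $|x-y|\le\eta_i$ by (4), so the pair belongs to the preceding graph. Otherwise the pair lies in $(M\setminus O_{i-1})^2$. There the preceding graph coincides with $G_{i-1}$, or with $G^-$ when $i=1$, and that graph contains $\overline{G_i}$.

Property 4 follows from property 3 when $h=0$. Let $h\ge1$, $(x,y)\in G'_i$ and $(y,z)\in G'_j$. Then $(x,z)\in G_h$, so $(x,z)\in G'_h$ if neither $x$ nor $z$ lies in $O_h$. If $x\in O_h$, then (4) gives $|x-y|<\eta_i<\delta$. Thus $y\in Z_{h+1}\subseteq Z_j$, and (4) gives $|y-z|<\eta_j$. Hence $|x-z|<2\max\{\eta_i,\eta_j\}$, and $(x,z)\in G'_h$. The case $z\in O_h$ is symmetric. ∎

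### 5.2. Construction of the metric

**Theorem 5.2.** *For every $n\ge1$ there is a $G_\delta$ subset $X$ of $\mathbb S^m$, with a compatible metric of de Groot dimension $\le n$, such that*
$$\dim X=m-1=2n+3-\lceil2\sqrt{n+3}\,\rceil.$$

*Proof.* Put $\beta_j=(3/4)^j$. Choose finite sets $J_0\subseteq J_1\subseteq\dots$ with $\min J_j=\beta_j$ and $\max J_j=1$, such that consecutive elements of $J_j$ differ by at most $\beta_j/4$. Their union $J$ is dense in $(0,1]$. Fix also a countable base of non-empty open sets of $M$, indexed by $0,1,2,\dots$

*The recursion.* At the end of stage $j$ we will have a web with graph $G_t$ and hole $H_t$ for each $t\in J_j$. We will also have open sets $U_0^j,\dots,U_j^j$ with pairwise disjoint closures. The following will hold.

- (A) The holes are pairwise disjoint, and $\overline{G_s}\subseteq G_t$ whenever $s<t$.
- (B) For each $i\le j$, all pairs in $G_{\beta_i}$ are at a distance $<2^{-i}$. Moreover, $G_s\circ G_{\beta_i}\subseteq G_{s^+}$ whenever $s<s^+$ are consecutive elements of $J_i$.
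- (C) $H_t\subseteq\bigcup\{U_l^j:\beta_l\ge t\}$.

At stage $0$, take a web from Corollary 4.5 with $\eta=1$. Add to its hole a point $x_0$ of the first basic open set, and put $U_0^0=M$.

At stage $j+1$, first insert the elements $s\in J_{j+1}\setminus J_j$ other than $\beta_{j+1}$, one at a time. To insert $s$, let $t$ be the least index already present which exceeds $s$. Apply Lemma 5.1 to the web with index $t$ and all the lower webs. Take for $F$ the union of all current holes, and put
$$U=\bigcup\{U_l^j:\beta_l\ge t\}.$$
The web $w_*$ receives the index $s$. Conditions (A), (B) and (C) are preserved.

Next, use Corollary 4.5 to choose a web with index $\beta_{j+1}$, whose hole misses all the current holes. Since $\overline{G_s}$ is a compact subset of the open set $G_{s^+}$, a sufficiently small $\eta$ ensures (A), and (B) for $i=j+1$. Add to the new hole a point $x_{j+1}$ of the next basic open set, lying outside the other holes.

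Finally, for $l\le j$ let $K_l$ be the part of the union of the other holes that lies in $U_l^j$, and let $K_{j+1}$ be the new hole. These are pairwise disjoint compact sets. Choose open neighbourhoods $U_l^{j+1}\supseteq K_l$ with pairwise disjoint closures, such that $\overline{U_l^{j+1}}\subseteq U_l^j$ for $l\le j$. This completes the stage.

*The space.* The sets
$$R_l=\bigcap_{j\ge l}\overline{U_l^j}$$
are compact and pairwise disjoint. Holes only grow, and a point of a hole lying in $U_l^j$ also lies in $U_l^{j+1}$. So $x_l\in R_l$, and $\bigcup_lR_l$ contains every hole of every stage. By Proposition 2.1, the $G_\delta$ set $X=M\setminus\bigcup_lR_l$ has dimension $m-1$.

For $t\in J$, the graphs with index $t$ decrease from stage to stage. Let $G_t^\infty$ be their intersection, restricted to $X\times X$. These relations are symmetric, contain the diagonal, increase with $t$, and satisfy (B). Define
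$$d(x,y)=\inf\bigl(\{t\in J:(x,y)\in G_t^\infty\}\cup\{1\}\bigr).$$

*The topology.* If $d(x,y)<\beta_j$, then $|x-y|<2^{-j}$. In particular, $d$ vanishes only on the diagonal.

Conversely, fix $x\in X$ and $t\in J$. After stage $j$, the graph with index $t$ is changed only at pairs having a point in some $U_l^j$ with $\beta_l>t$. There are finitely many such $l$. For large $j$, the point $x$ lies outside all the corresponding sets $\overline{U_l^j}$. So the graph eventually stops changing on a fixed neighbourhood of $(x,x)$, and $d(x,y)\le t$ for all $y\in X$ sufficiently close to $x$. Thus $d$ and the Euclidean distance have the same convergent sequences on $X$.

*The triangle inequality.* Let $u=d(x,y)$ and $v=d(y,z)$. We may assume that $u\ge v>0$ and $u+v<1$. Choose $j$ with $\beta_{j+1}\le v<\beta_j$, and let $s$ be the least element of $J_j$ exceeding $u$. Then
$$s\le u+\beta_j/4.$$
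Indeed, if $u\ge\beta_j$, this follows from the spacing of $J_j$. Otherwise, $s=\beta_j\le v+\beta_j/4\le u+\beta_j/4$.

In particular $s<1$, so $s$ has a successor $s^+$ in $J_j$. We have $(x,y)\in G_s^\infty$ and $(y,z)\in G_{\beta_j}^\infty$. By (B),
$$d(x,z)\le s^+\le u+\beta_j/2\le u+v.$$

*De Groot's condition.* Suppose that $x,y_1,\dots,y_{k+1}\in X$ violate (1). Choose $t\in J$ with
$$\max_l d(x,y_l)<t<\min_{i\ne j}d(y_i,y_j).$$
At every sufficiently late stage, the graph with index $t$ contains all the pairs $(x,y_l)$ and none of the pairs $(y_i,y_j)$, $i\ne j$. None of these points lies in a hole. This contradicts Lemma 4.2, and $k+1=n+2$. ∎

The completion of $(X,d)$ is separable, has de Groot dimension $\le n$, and has covering dimension at least $\dim X$. Together with Theorem 3.5, this gives the main result.

**Theorem 5.3.** *We have $D(0)=0$, $D(1)=1$, and*
$$2n+3-\lceil2\sqrt{n+3}\,\rceil\le D(n)\le2n-2\qquad(n\ge2).$$
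*The lower bound is witnessed by complete separable metric spaces. In particular,*
$$D(2)=2,\qquad D(3)=4,\qquad \lim_{n\to\infty}\frac{D(n)}n=2.$$
*De Groot dimension $\le n$ implies covering dimension $\le n$ if and only if $n\le2$.*

For the last assertion, note that the lower bound exceeds $n$ exactly when $(n+2)^2\ge4(n+3)$, that is, when $n\ge3$.

## Concluding remarks

By the Nagata–Ostrand theorem, every compatible metric on the space of Theorem 5.2 has Nagata dimension at least $2n-O(\sqrt n)$. So the two metric conditions remain a factor of almost two apart even after the best choice of metric. By de Groot's theorem, every compact subset of the same space has dimension at most $n$.

We have not determined $D(n)$ exactly for $n\ge4$. The first undecided value is $D(4)$, which is $5$ or $6$. Is the difference $2n-D(n)$ unbounded, and if so, is $\sqrt n$ its true order?
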